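# Speed-of-light pulses of arbitrary amplitude in the two-dimensional nonlinear Weyl equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the massless Dirac equation with the Gross-Neveu/Soler nonlinearity, also called the nonlinear Weyl (NLW) equation, indicate that a localized hump turns into a ring that expands at the speed of light and ceases to feel the nonlinearity. We prove that in two dimensions this is the fate of every equivariant solution with localized $H^2$ data that does not blow up in finite time. The amplitude, the vorticity and the sign of the coupling are arbitrary, and no bound on the solution is assumed. An outgoing free pulse carries off the entire charge. The charge left in a disc of radius $R\le t/2$ is $o(R/t)$, uniformly in $R$. This excludes solitons, breathers and concentration of charge in infinite time. The key step concerns an explicit static solution that is singular on a circle: we show that its singularity survives small time-dependent perturbations of the far field.

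## I. Introduction

Massless Dirac operators describe waves near conical band crossings, as in graphene, Weyl semimetals and their photonic analogues [1,2]. At high intensity such waves interact, and the simplest Lorentz invariant interaction is the scalar one of Soler and of Gross and Neveu [3,4]. Cuevas-Maraver, Kevrekidis, Mertens and Saxena [5] simulated the resulting NLW equation in two and three dimensions (2D and 3D). They observed that a single hump becomes a two-humped ring moving with unit speed, and that the integral of $\bar\psi\psi$ tends to zero. Taking the vanishing of the nonlinearity from the numerics, they described the ring by the linear equation.

Rigorous results of this kind require smallness or special structure. Bournaveas and Candy [6] proved scattering for data that are small in the critical Sobolev space, and Dong and Li [7] obtained pointwise decay for small data. Scattering is also known for a class of large dispersed data [8], near the Majorana condition [9] and, with a mass, near the nonrelativistic limit [10]. Closest to our setting is the work of Herr, Maulén and Muñoz [11], which covers general cubic nonlinearities. They show that an equivariant 2D solution of vorticity $S\ne0,-1$ decays on fixed discs if it stays small in $L^\infty$ and in a weighted $H^1$ norm. In the opposite direction, Dong and Zhao [12] have constructed smooth 3D solutions that blow up in finite time.

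It is therefore natural to ask what a large solution can do if it does not blow up. The energy has no sign and the charge is supercritical. The conservation laws thus leave room for a core that stays at the origin, or shrinks to it while the higher norms grow arbitrarily fast.

We show that no such core exists in the 2D equivariant class simulated in [5]. Section II states the result. Section III constructs the pulse, and Sec. IV proves that nothing is left behind. Section V discusses the scope of the result, and the appendices contain the auxiliary proofs.

We borrow three ideas. The use of singular static solutions to exclude non-radiating states comes from Duyckaerts, Kenig and Merle [13], who treat supercritical wave equations under a bound on the critical norm. Norms adapted to null coordinates were used for the 1D Dirac equation by Candy [14]. Our substitute for an a priori bound is an iteration of "improvement of flatness" type, akin to the stability of boosted blow-up profiles proved by Merle and Zaag [15], but run in the radial variable.

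## II. NLW model and main result

With $\bar\psi\psi=|\psi_1|^2-|\psi_2|^2$ and real $g\neq0$, the 2D NLW equation is

$$
\begin{aligned}
\partial_t\psi_1+(\partial_1-i\partial_2)\psi_2&=ig(\bar\psi\psi)\psi_1,\\
\partial_t\psi_2+(\partial_1+i\partial_2)\psi_1&=-ig(\bar\psi\psi)\psi_2 .
\end{aligned}\tag{1}
$$

It is locally well posed in $H^2(\mathbb R^2)$. For each vorticity $S\in\mathbb Z$ it preserves the equivariant form

$$
\psi_1=\frac{a+b}{2\sqrt r}\,e^{iS\theta},\qquad \psi_2=\frac{a-b}{2\sqrt r}\,e^{i(S+1)\theta},\tag{2}
$$

where $a,b$ are complex functions of $(t,r)$. We call the data localized if

$$
\sup_{r\ge1}\big(r|\psi(0)|+r^2|\nabla\psi(0)|\big)<\infty .\tag{3}
$$

This includes the sech and Gaussian humps of [5] with $S=0$, at any amplitude.

**Theorem.** *Let $\psi\in C([0,\infty);H^2)$ be a solution of (1) satisfying (2) and (3). There is $h\in L^2(\mathbb R)$ with $\pi\|h\|_2^2=\|\psi(0)\|_2^2$ such that, as $t\to\infty$,*

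$$
\left\|\psi(t)-\frac{h(t-r)}{2\sqrt r}\begin{pmatrix}e^{iS\theta}\\ e^{i(S+1)\theta}\end{pmatrix}\right\|_{L^2(\mathbb R^2)}\to0 .\tag{4}
$$

*For every $v\in(0,1)$,*

$$
\sup_{0<R\le vt}\ \frac tR\int_{r<R}|\psi(t)|^2\,d^2x\to0 .\tag{5}
$$

*Moreover, $\int|\bar\psi\psi|\,d^2x\to0$, and $\|\psi(t)-\psi_+(t)\|_2\to0$ for a solution $\psi_+$ of the linear equation.*

Put $X=(a,b)$, $\kappa=S+\frac12$ and $\partial_\pm=\partial_t\pm\partial_r$. By the 1D Sobolev embedding, $X$ is $C^1$ for $r>0$. It satisfies

$$
r\partial_+a=(\kappa+if)\,b,\qquad r\partial_-b=(-\kappa+if)\,a,\qquad f=g\operatorname{Re}(a\bar b).\tag{6}
$$

The map $b\mapsto-b$ reverses the sign of $\kappa$, and complex conjugation reverses that of $g$. For $\alpha,\lambda>0$, the function $\alpha X(t_0+\lambda t,\lambda r)$ solves (6) with coupling $g/\alpha^2$. We may therefore take $\kappa\ge\frac12$ and $g=1$ in the Theorem. Solutions with $g=0$ are called free. Lines $t-r=\text{const}$ are outgoing rays, and lines $t+r=\text{const}$ are incoming rays.

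Let $\Phi(t,r)=\int_0^r|X|^2dr'$, so that $\pi\Phi$ is the charge in a disc. Charge conservation makes $Q=\Phi(t,\infty)$ constant and gives

$$
\partial_+\Phi=2|b|^2,\qquad \partial_-\Phi=-2|a|^2 .\tag{7}
$$

We also need $w=\partial_+b$. Differentiating (6) yields

$$
r^2\partial_-w=igr\operatorname{Re}(a\bar w)\,a+(\kappa-if+ig\kappa|b|^2)\,a-(\kappa^2+f^2)\,b .
$$

Hence

$$
|\partial_-b|\le\frac{g|a|^2}{r}|b|+\frac{\kappa|a|}{r},\tag{8}
$$

and, wherever $g|b|^2$ is bounded,

$$
|\partial_-w|\le\frac{g|a|^2}{r}|w|+\frac C{r^2}\big(|a|+|b|+g|a|^2|b|\big).\tag{9}
$$

*Compactness.* Let $X_n$ solve (6) with couplings $g_n\to0$. Suppose that $b_n$, $w_n$ and the integrals of $|a_n|^2$ along incoming rays are locally bounded in $r>0$, uniformly in $n$. Join two nearby points $P,P'$ by rays to a point in their common past. Then (8) gives
$$|b_n(P)-b_n(P')|\le C|P-P'|^{1/2}+Cg_n .$$
Along a subsequence, $b_n$ therefore converges locally uniformly and $a_n$ converges weakly in $L^2_{\rm loc}$. The cubic terms tend to zero in $L^1_{\rm loc}$, so the limit is free for $r>0$.

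The free system has the static solution $r^{-\kappa}\mathbf e$, where $\mathbf e=(1,-1)$. A core with this tail would radiate nothing. The following proposition, proved in Appendix C, shows that a regular nonlinear solution cannot have such a tail even approximately.

**Proposition.** *There are $\epsilon_*,\alpha_*>0$, depending only on $\kappa$, such that every $C^1$ solution of (6) with $g=1$ on $\{|t|\le2,\ 0<r\le1\}$ satisfies*

$$
\|X(\cdot,1)-c\,\mathbf e\|_{L^2(-2,2)}\ge\epsilon_*|c|\qquad\text{for all }c\in\mathbb C,\ |c|\le\alpha_* .\tag{10}
$$

No bound on $X$ in $r<1$ enters this statement. This is why the Theorem needs none.

## III. Formation of the pulse

We first treat the region $r\ge vt$, for any fixed $v\in(0,1)$. By (7), $\int|a|^2dr\le Q$ along each incoming ray. Integrate (8) and then (9) along such a ray, starting from $t=0$. In $r\ge1$ the Gronwall factors are at most $e^Q$. Condition (3) and the Cauchy-Schwarz inequality give

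$$
|b|+r|w|\le Cr^{-1/2}\qquad(r\ge1,\ t\ge0).\tag{11}
$$

We claim that $b_T(t,r)=T^{1/2}b(Tt,Tr)$ tends to zero locally uniformly in $\{t>0,\ r>0\}$ as $T\to\infty$. The functions $X_T=T^{1/2}X(Tt,Tr)$ have coupling $1/T$, and compactness applies by (11). Any limit $X_\infty$ is free and belongs to $L^\infty_tL^2_r$. It vanishes for $r>t$, because $\Phi$ is nondecreasing along outgoing rays.

Pair $X_\infty$ with a free wave $Y_\chi$ from Appendix A. A cutoff at $r\sim\epsilon$ contributes at most $C\epsilon^{\kappa-1/2}\|X_\infty(t)\|_{L^2(0,2\epsilon)}$ to the time derivative of the pairing. Letting $\epsilon\to0$ shows that the pairing is constant. It tends to zero as $t\to0$, by the support property. The $Y_\chi(t)$ are dense in $L^2$, so $X_\infty=0$ and the claim follows.

Along outgoing rays, $|\partial_+a|\le(\kappa|b|+|b|^2|a|)/r$. By (11), $a$ has a limit $h(u)$ along each ray $t-r=u$, and for $r\ge1$

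$$
|a(t,r)-h(t-r)|\le\frac Cr|h(t-r)|+C\int_r^\infty|b(t-r+r',r')|\frac{dr'}{r'} .\tag{12}
$$

Fatou's lemma gives $\|h\|_2^2\le Q$. By the claim and (11), both $b$ and the last integral are $o(t^{-1/2})$, uniformly for $vt\le r\le2t$. The charge in $r>2t$ tends to zero by (7). Therefore

$$
\int_{vt}^\infty\big(|a-h(t-r)|^2+|b|^2\big)\,dr\to0 .\tag{13}
$$

In particular,

$$
\Phi(t,r)\to m:=Q-\|h\|_2^2,\tag{14}
$$

uniformly for $r/t$ in compact subsets of $(0,1)$. The number $m$ measures the charge that the pulse leaves behind.

## IV. Absence of a trapped core

We prove (5) for $v=\frac14$. Suppose it fails. Then there are $\eta>0$ and $s_n\to\infty$ such that $\Phi(s_n,r)>g_nr$ for some $r\le s_n/4$, where $g_n=\eta/s_n$. Constants below may depend on $\eta$ but not on $n$.

### A. Locating the edge of the core

Let $(t_n,\rho_n)$ maximize
$$\Phi(t,r)-g_nr-(t/s_n-1)^2\quad\text{on }[s_n/2,2s_n]\times[0,s_n/4].$$
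The maximum is positive, so $\rho_n>0$. By (14), $\Phi\le m+o(1)$ on this rectangle. The value at $(s_n,vs_n)$ tends to $m-\eta v$ for every small $v>0$. Hence $t_n/s_n\to1$, $\rho_n/s_n\to0$ and $\Phi(t_n,\rho_n)\to m$.

Define the continuous function
$$M_n(r)=\frac1{g_nr}\max_{-4r\le t\le0}|\Phi(t_n+t,r)-\Phi(t_n,\rho_n)| .$$
By (14), $M_n\to0$ uniformly on $[vs_n,s_n/16]$ for every small $v>0$. Let $r_n$ be the smallest number in $[\rho_n,s_n/16]$ such that $M_n\le1$ on $[r_n,s_n/16]$. Then $R_n=s_n/(16r_n)\to\infty$. Set $q_n=\rho_n/r_n\le1$ and
$$X_n=g_n^{-1/2}X(t_n+r_nt,r_nr),\qquad \Phi_n=\frac{\Phi(t_n+r_nt,r_nr)-\Phi(t_n,\rho_n)}{g_nr_n}.$$
These satisfy (6) and (7) with coupling $g_n\to0$. By construction,

$$
|\Phi_n|\le r\quad\text{on }K_n=\{1\le r\le R_n,\ -4r\le t\le0\}.\tag{15}
$$

Monotonicity in $r$ and maximality of $(t_n,\rho_n)$ give

$$
\Phi_n(0,r)\ge0\ \ (r\ge1),\qquad \Phi_n(t,r)\le r-q_n+o(1),\tag{16}
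$$

the latter uniformly on bounded sets. Minimality of $r_n$ gives

$$
q_n=1\quad\text{or}\quad\max_{-4\le t\le0}|\Phi_n(t,1)|=1 .\tag{17}
$$

We will show that $b_n\to0$, and that this is incompatible with (16) and (17).

### B. Bounds on the incoming component

We claim that

$$
|b_n|+r|w_n|\le C\quad\text{on }K_n .\tag{18}
$$

For $r\ge R_n/2$ this follows from (11). Let $\mathcal B$ be the maximum of $|b_n|$ on $K_n\cap\{r\ge r_*\}$, and assume for the moment that $g_n\mathcal B^2\le1$.

An incoming ray, followed backward in time, stays in $K_n$ until it reaches $r=R_n$. Along it $\int_r^{r'}|a_n|^2\le r'$, by (7) and (15). For large $n$, the Gronwall factor in (9) between $r'$ and $r$ is therefore at most $C(r'/r)^{1/2}$. The source term has integral at most $C(1+\mathcal B)/r'$ over $[r',2r']$. A dyadic sum gives $r|w_n|\le C(1+\mathcal B)$ for $r\ge r_*$.

Now let $(t,r)\in K_n$ with $r_*\le r\le R_n/2$, and let $0<\tau<1$. On the segment $[r,(1+\tau)r]$ at time $t$ we have $\int|X_n|^2\le3r$. So $|b_n|^2\le3/\tau$ somewhere on it. Integrating $2\partial_rb_n=w_n-\partial_-b_n$ along the segment and using (8), we obtain
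$$\mathcal B\le C_\tau+C(\tau+g_n)\mathcal B .$$
For small $\tau$ and large $n$ this gives $\mathcal B\le C$. Continuity in $r_*$ removes the temporary assumption and proves (18).

Since $|X_n|^2=2|b_n|^2-\partial_t\Phi_n$, we also obtain

$$
\int_{-4r}^0|X_n(t,r)|^2dt\le Cr\qquad(1\le r\le R_n).\tag{19}
$$

### C. The limit and its behavior at the origin

For $R\ge1$ let $D_R=\{0<r\le R,\ |t+2R|\le R+r\}$. The union of these trapezoids is
$$\Omega=\{r>0,\ t\le\min(0,r-1)\},$$
and each $(t,r)\in\Omega$ lies in $D_{r-t}$. Translate and dilate $D_R$ to $\{0<r\le1,\ |t|\le1+r\}$. By (19), the data on the base $r=1$ are bounded in $L^2$, uniformly in $R\le R_n$.

Apply Lemma 1 of Appendix B to $g_n^{1/2}X_n$, with $Z=0$. For fixed $\lambda>0$, it bounds $\int|a_n|^2$ along incoming rays in $r\ge\lambda$. It also shows that $X_n$ differs there by $o(1)$ from the free solution with the same data on the base.

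Inequalities (8), (9) and (18) now bound $b_n$ and $w_n$ on compact subsets of $\Omega$. Rays followed backward in time stay in $\Omega$ while $r>0$, so compactness applies up to its upper boundary. Along a subsequence we obtain a free limit $X_\infty=(a_\infty,b_\infty)$, with $b_n\to b_\infty$ uniformly on compact subsets of $\Omega$. The limit inherits (18) and (19).

We next use the Proposition, still in the normalized trapezoid. Fix a small $\lambda$. Lemma 2(i) provides functions $c_n,E_n$ with $|c_n|\le C_\lambda$ and $\int E_n^2\,ds\le C\lambda$, such that
$$\big\|\lambda^\kappa X_n(s+\lambda\,\cdot\,,\lambda)-c_n(s)\mathbf e\big\|_{L^2(-2,2)}\le E_n(s)+o(1)$$
uniformly for $|s|\le1-\lambda$. Apply (10) to $g_n^{1/2}X_n(s+\lambda t,\lambda r)$ with $c=g_n^{1/2}\lambda^{-\kappa}c_n(s)$, which is small for large $n$. This gives $\epsilon_*|c_n(s)|\le E_n(s)+o(1)$.

Combine the two inequalities, square, and integrate in $s$. The result is
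$$\lambda^{2\kappa}\int_{-1}^1|X_n(t,\lambda)|^2dt\le C\lambda+o(1).$$
Passing to the limit and undoing the dilation, we find for every $R\ge1$ and almost every $r\le R$ that

$$
\|X_\infty(\cdot,r)\|_{L^2(-3R,-R)}\le CR^{1/2}(R/r)^{\kappa-1/2}.\tag{20}
$$

When $r/R$ is not small, this follows directly from Lemma 1. Thus the limit has no $r^{-\kappa}$ singularity.

### D. The limit vanishes

For $t<-1$ let $P(t)=\int_0^\infty X_\infty\cdot\overline{Y_\chi}\,dr$. This function is locally integrable, by (19), (20) and the bounds in Appendix A. Since $|Y_\chi|\le Cr^\kappa$, the flux in (A1) is $O(r^{1/2})$ in $L^2_{\rm loc}(dt)$ as $r\to0$. Hence $P$ is constant.

To evaluate the constant, average $P$ over $[-3R,-R]$ and let $R\to\infty$.

- The region $r\le|t|/2$ contributes $o(1)$, by (A2), (19) and (20).
- In $r\ge|t|/2$ we use (A3). The term $k_+(t-r)$ and the remainder contribute $O(R^{-1/2})$, by (19) and the Cauchy-Schwarz inequality in $t$.
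- The remaining integrand is $b_\infty\overline{k_-(t+r)}$. The function $k_-$ is the derivative of a Schwartz function, so we integrate by parts in $r$. The boundary term is negligible. By (18) and the free equation, $|\partial_rb_\infty|\le C(1+|a_\infty|)/r$. This contribution is therefore also $O(R^{-1/2})$.

Thus $P=0$ for every $\chi$.

The equivariant projection of any Schwartz spinor has radial components $(a,b)=O(r^\kappa)$. For almost every $t<-1$, pairing with $X_\infty(t)$ therefore defines a tempered distribution on $\mathbb R^2$. Using a countable dense set of $\chi$, we conclude that its Fourier transform is supported at the origin. It is thus a polynomial.

By (15), its charge in $R<r<2R$ is $O(R)$, whereas that of a nonzero polynomial grows at least like $R^2$. So $X_\infty=0$ for $t<-1$. Finite speed of propagation extends this to the interior of $\Omega$. By continuity $b_\infty=0$ on $\Omega$.

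### E. Completion of the proof

Fix $\epsilon\in(0,1)$ and let $-4\le t\le0$. Follow the outgoing ray through $(t,1)$ from radius $\epsilon$ to the point $(0,1-t)$. These segments lie in a compact subset of $\Omega$. Since $b_n\to0$ there, (7) shows that $\Phi_n$ is constant on each segment up to $o(1)$. Using (16) at the two ends gives
$$-o(1)\le\Phi_n(t,1)\le\epsilon-q_n+o(1),$$
uniformly in $t$. As $\epsilon$ is arbitrary, $q_n\to0$ and $\max_t|\Phi_n(t,1)|\to0$. This contradicts (17) and proves (5) for $v=\frac14$.

It follows that $m=0$. Then (14) gives (5) for every $v<1$, and (13) gives (4). Also
$$\int|\bar\psi\psi|\,d^2x\le2\pi\|a(t)\|_2\|b(t)\|_2\to0 .$$
Finally, Appendix A supplies a linear solution $\psi_+$ that satisfies (4) with the same $h$. ∎

## V. Conclusions, extensions and future work

A localized equivariant solution of the 2D NLW equation either blows up in finite time or converts all of its charge into a pulse moving at the speed of light. In the second case the density approaches $|h(t-r)|^2/2r$ in $L^1$, and the quantity $\delta(t)$ monitored in [5] tends to zero. The propagation law found there for particular humps thus holds for every global solution in the class. Estimate (5) also excludes cores of vanishing charge, since a core of radius $R$ and scale-invariant amplitude $R^{-1/2}$ carries a charge of order $R$.

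The result depends on the form of the nonlinearity. For $|\psi|^2\psi$ there are regular static vortices of finite charge [16], and the Theorem is false. For the Soler interaction the corresponding static solution (C1) is singular on a circle.

We have not determined which data give global solutions, how many humps $|h|^2$ has, or whether higher Sobolev norms stay bounded. Nor does the proof cover 3D. There the coupling in (6) acquires a factor $1/r$, so the rescaled solutions of Sec. IV need not be weakly nonlinear. Whether a shrinking core can persist in 3D is a natural next question.

## Appendix A: Free waves

Let $\sigma=\operatorname{diag}(-1,1)$. Any two free solutions satisfy

$$
\partial_t(X\cdot\overline Y)=\partial_r(\sigma X\cdot\overline Y).\tag{A1}
$$

For $S\ge0$ put
$$j(s)=\sqrt{\pi|s|/2}\,\big[J_S(|s|)+i\operatorname{sgn}(s)J_{S+1}(|s|)\big].$$
For $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ define
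$$Y_\chi=\int\chi(\xi)e^{-i\xi t}\big(j(\xi r),\overline{j(\xi r)}\big)\,d\xi,\qquad k_\pm(s)=\int\chi(\xi)e^{-i\xi s\mp i\operatorname{sgn}(\xi)\kappa\pi/2}\,d\xi .$$
Under (2), the $Y_\chi$ are exactly the equivariant linear solutions whose spatial Fourier transform lies in $C_c^\infty(\mathbb R^2\setminus\{0\})$. At each time they are dense in $L^2$, and $|Y_\chi|\le Cr^\kappa$.

Use Poisson's integral for the Bessel functions when $r\le|t|/2$, and Hankel's expansion when $r\ge|t|/2$ [17]. Integration by parts in $\xi$ gives, for $|t|\ge1$ and every $N$,

$$
|Y_\chi|\le C_Nr^\kappa|t|^{-N}\qquad(r\le|t|/2),\tag{A2}
$$

$$
Y_\chi=\big(k_+(t-r),k_-(t+r)\big)+O\big(r^{-1}(1+|r-|t||)^{-N}\big)\qquad(r\ge|t|/2).\tag{A3}
$$

So $Y_\chi$ satisfies (4) with $h=k_+$, and $\|Y_\chi(t)\|_2=\|k_+\|_2$. The functions $k_+$ are dense in $L^2(\mathbb R)$. Every $h\in L^2(\mathbb R)$ is therefore the profile of a linear solution.

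## Appendix B: Evolution in the radial variable

Here the spatial variable is called $x$, and we solve toward smaller $x$ in the trapezoid
$$D^\lambda=\{\lambda\le x\le1,\ |t|\le1+x\},$$
whose base is $x=1$. For $U=(U_1,U_2)$ set
$$\|U\|_*^2=\int\sup_{t-x=u}|U_1|^2\,du+\int\sup_{t+x=u'}|U_2|^2\,du',$$
with suprema taken in $D^\lambda$. This norm controls the $L^2$ norm of $U$ on each segment $x=\text{const}$, and that of $U_1$ on each incoming ray.

Consider systems $\partial_+U_1=N_1$, $\partial_-U_2=N_2$, where each $N_j$ is a polynomial in $\operatorname{Re}U$ and $\operatorname{Im}U$ with continuous coefficients. We call such a system *admissible* if $N_j$ has degree at most one in $U_j$ and at most two in the other component. System (6) is admissible.

**Lemma 1.** *Let $X$ and $Z$ be $C^1$ solutions on $D^\lambda$ of admissible systems whose coefficients differ by at most $\ell$. Let $\epsilon$ be the $L^2$ norm of $X-Z$ on the base. Let $Y$ equal $X-Z$ on the base and solve a linear system whose coefficients differ by at most $\beta\le1$ from those of the linearization at $Z$. If $\epsilon+\ell$ is small, then*
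$$\|X-Z\|_*\le C(\epsilon+\ell),\qquad\|X-Z-Y\|_*\le C(\epsilon^2+\beta\epsilon+\ell).$$
*The constant and the smallness threshold depend only on bounds for $Z$ and for the coefficients.*

*Proof.* Put $U=X-Z$. The right side of the equation for $U_1$ is bounded by a sum of terms $|U_1|^i|U_2|^j$ with $i\le1$ and $j\le2$. The term with $i=j=0$ has coefficient $O(\ell)$. Integrate one such term along outgoing rays and take the $L^2(du)$ norm. The result is at most $C\|U\|_*^{i+j}$. On a slab of width $d$, the linear terms gain a factor $d^{1/2}$ by the Cauchy-Schwarz inequality. The same holds for $U_2$.

On the slab next to the base, therefore,
$$\|U\|_*\le C(\epsilon+\ell)+Cd^{1/2}\|U\|_*+C\|U\|_*^2+C\|U\|_*^3 .$$
For small $d$, continuity in the width of the slab gives $\|U\|_*\le C(\epsilon+\ell)$. Finitely many slabs cover $D^\lambda$, which proves the first bound.

The function $U-Y$ solves the linear system with zero data. Its source has size $O(\|U\|_*^2+\beta\|U\|_*+\ell)$ in the norm just used. The same slab argument gives the second bound. ∎

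We need two linear systems of the form

$$
x\partial_xY=x\sigma\partial_tY+\mathsf BY,\tag{B1}
$$

with
$$\text{(i)}\ \ \mathsf B=\kappa\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\text{(ii)}\ \ \mathsf B=\frac12\begin{pmatrix}1+i&-3-i\\-3+i&1-i\end{pmatrix}.$$
Case (i) is the free system. Its eigenvalues are $\pm\kappa$, and $\mathsf B\mathbf e=-\kappa\mathbf e$. In case (ii) the eigenvalues are $-1$ and $2$. The vectors $\mathbf e_0=(1,1)$ and $\mathbf e_1=\frac12(1+i,-1+i)$ satisfy $\mathsf B\mathbf e_0=-\mathbf e_0$ and $\mathsf B\mathbf e_1=-\sigma\mathbf e_0$. Data given on the base are extended by zero to all $t$.

**Lemma 2.** *Let $Y$ solve (B1) with $\|Y(\cdot,1)\|_{L^2(\mathbb R)}=\epsilon$, and let $0<\lambda\le\frac1{16}$. There is a smooth complex function $c(s)$ with $|c|+|c'|\le C_\lambda\epsilon$ such that*
$$E(s)^2=\frac1\lambda\int_{|t-s|\le4\lambda}|\mathcal R(t,s)|^2dt\quad\text{satisfies}\quad\int_{\mathbb R}E(s)^2ds\le C\lambda\epsilon^2 .$$
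*Here $C$ is independent of $\lambda$, and*
$$
\begin{aligned}
\text{(i)}\quad\mathcal R&=\lambda^\kappa Y(t,\lambda)-c(s)\mathbf e,\\
\text{(ii)}\quad\mathcal R&=Y(t,\lambda)-\lambda^{-1}\big[c(s)+(t-s)c'(s)\big]\mathbf e_0-c'(s)\mathbf e_1 .
\end{aligned}
$$

*Proof.* The Fourier transform in $t$ satisfies $x\partial_x\hat Y=(ix\xi\sigma+\mathsf B)\hat Y$. Write $H(\xi)=|\hat Y(\xi,1)|$ and $\langle\xi\rangle=\max(1,|\xi|)$. Both diagonal entries of $\mathsf B$ have the same real part $d$, with $d=0$ in (i) and $d=\frac12$ in (ii).

Choose a constant matrix $\mathsf K$ such that $-i[\sigma,\mathsf K]$ is the off-diagonal part of $\mathsf B$. For large $x|\xi|$, the substitution $\hat Y=(I+\mathsf K/(x\xi))V$ gives $x\partial_x\log|V|=d+O(1/(x|\xi|))$. The error is integrable against $dx/x$. Using Gronwall's inequality where $x|\xi|\sim1$, we get

$$
|\hat Y(\xi,x)|\le Cx^dH\qquad(\langle\xi\rangle^{-1}\le x\le1).\tag{B2}
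$$

For $y=x\langle\xi\rangle\le1$ the equation is $y\partial_y\hat Y=(\mathsf B+iy\tau\sigma)\hat Y$, where $\tau=\xi/\langle\xi\rangle\in[-1,1]$. The Frobenius expansion at $y=0$ is uniform in $\tau$. Together with (B2) at $y=1$, it gives
$$
\begin{aligned}
\text{(i)}\quad&\hat Y=\hat c\,x^{-\kappa}\mathbf e+O(y^{1/2-\kappa}H),&&|\hat c|\le C\langle\xi\rangle^{-\kappa}H,\\
\text{(ii)}\quad&\hat Y=\hat c\,(x^{-1}\mathbf e_0+i\xi\mathbf e_1)+O(y\langle\xi\rangle^{-1/2}H),&&|\hat c|\le C\langle\xi\rangle^{-3/2}H .
\end{aligned}
$$
The remainders absorb any logarithmic terms.

Define $c$ by restricting $\hat c$ to $|\xi|\le1/\lambda$. Then $|c|+|c'|\le C_\lambda\epsilon$. Use the expansions for $|\xi|\le1/\lambda$ and (B2) for $|\xi|>1/\lambda$. Since $\kappa\ge\frac12$, Plancherel's theorem gives
$$
\begin{aligned}
\text{(i)}\quad&\|\lambda^\kappa Y(\cdot,\lambda)-c\,\mathbf e\|_2\le C\lambda^{1/2}\epsilon,&&\|c'\|_2\le C\lambda^{-1/2}\epsilon,\\
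\text{(ii)}\quad&\|Y(\cdot,\lambda)-\lambda^{-1}c\,\mathbf e_0-c'\mathbf e_1\|_2\le C\lambda^{1/2}\epsilon,&&\|c''\|_2\le C\lambda^{-1/2}\epsilon .
\end{aligned}
$$
Replacing $c(t)$ by its Taylor polynomial at $s$ adds at most $C\lambda\|c'\|_2$ to $\|E\|_2$ in (i), and at most $C\lambda\|c''\|_2$ in (ii). ∎

## Appendix C: Proof of the Proposition

Substitution shows that, for $g=1$ and $c\in\mathbb C$, system (6) has the static solution

$$
Z_c(r)=\frac{c\,r^{-\kappa}}{1-z^2}\,\big(1-iz,\ -1-iz\big),\qquad z=\frac{|c|^2}{4\kappa}r^{-2\kappa}.\tag{C1}
$$

It behaves like $c\,r^{-\kappa}\mathbf e$ at large $r$ and has a pole where $z=1$. We show that a solution violating (10) follows this family inward, on a suitable sequence of time intervals, and becomes unbounded at a positive radius. We begin near the pole.

### 1. Variables near the pole

A *frame* is a quadruple $(t_0,r_0,\ell,\phi)$ with $r_0,\ell>0$. Put
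$$T_\ell\zeta=\sqrt{2\kappa}\,\ell\operatorname{Re}\zeta+i\sqrt{2/\kappa}\operatorname{Im}\zeta .$$
Define $U(t,x)=(A,B)$ by
$$A=T_\ell\big[e^{i(\phi+\pi/4)}a\big],\qquad B=T_\ell\big[-e^{i(\phi-\pi/4)}b\big],$$
with $a,b$ evaluated at $(t_0+r_0\ell t,\ r_0(1+\ell x))$. With $F=\frac12\operatorname{Im}(\bar AB)$, system (6) becomes the admissible system

$$
\begin{aligned}
(1+\ell x)\partial_+A&=FB-i\operatorname{Re}B+\kappa^2\ell^2\operatorname{Im}B,\\
(1+\ell x)\partial_-B&=-FA-i\operatorname{Re}A+\kappa^2\ell^2\operatorname{Im}A .
\end{aligned}\tag{C2}
$$

If $r_0$ is the pole of $Z_c$ and $\phi=-\arg c$, then $Z_c$ becomes $W_0+O(\ell)$ at $x=1$, where $W_0=(1/x+i,\ 1/x-i)$.

For $\ell=0$, system (C2) is invariant under translations, Lorentz boosts and the shears $\Sigma_\gamma\zeta=\zeta+i\gamma\operatorname{Re}\zeta$, $\gamma\in\mathbb R$, applied to both components. For small $\mu=\mu_1+i\mu_2$ it has the exact solutions
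$$W_\mu=\big(e^{\mu_1/2}(G+i/p),\ e^{-\mu_1/2}(G-i/p)\big),\qquad G=p\,\frac{1+i\mu_2\tilde t}{\tilde x},$$
where
$$p=(1+\mu_2)^{-1/2},\qquad\tilde t=t\cosh\mu_1-x\sinh\mu_1,\qquad\tilde x=x\cosh\mu_1-t\sinh\mu_1 .$$
One checks this first for $\mu_1=0$, where $F=-1/x$, and then applies a boost. For $\nu=\nu_1+i\nu_2$ let $W_{\mu,\nu}=\Sigma_{\nu_2}W_\mu(t,x-\nu_1)$.

Write $L_x\zeta=x\operatorname{Re}\zeta+i\operatorname{Im}\zeta$. In the unknown $Y=L_x(U-W_0)$, the linearization of the $\ell=0$ system at $W_0$ reads
$$x\partial_+Y_1=\tfrac{1+i}2Y_1-\tfrac{3+i}2Y_2,\qquad x\partial_-Y_2=\tfrac{3-i}2Y_1-\tfrac{1-i}2Y_2 .$$
This is case (ii) of (B1). Expanding the explicit family on $D^\lambda$ gives

$$
L_x(W_{\mu,\nu}-W_0)=\frac{\nu+\mu t}{x}\,\mathbf e_0+\mu\,\mathbf e_1+O_\lambda(|\mu|^2+|\nu|^2).\tag{C3}
$$

The terms subtracted in Lemma 2(ii) are thus exactly the changes of the parameters $\mu$ and $\nu$.

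### 2. Persistence of the pole

**Lemma 3.** *There is $\eta_1>0$ such that, for $X$ as in the Proposition, no frame with $t_0=0$, $r_0\le\frac12$ and $\ell\le\eta_1$ has $\|U(\cdot,1)-W_0(\cdot,1)\|_{L^2(-2,2)}\le\eta_1$.*

*Proof.* In a given frame let $\epsilon=\|U(\cdot,1)-W_\mu(\cdot,1)\|_{L^2(-2,2)}$. Suppose that $\epsilon,\ell,|\mu|\le\eta_0$, where $\eta_0$ is small depending on $\lambda$.

Apply Lemma 1 with $Z=W_\mu$, using the linearization at $W_0$, so that $\beta\le C_\lambda|\mu|$. Then apply Lemma 2(ii), and choose $s\in[-\frac12,\frac12]$ with $E(s)\le C\lambda^{1/2}\epsilon$. Set $\mu^+=\mu+c'(s)$ and $\nu=c(s)-sc'(s)$. By (C3) and Taylor's theorem, the root mean square of $L_\lambda(U-W_{\mu^+,\nu})$ on $\{x=\lambda,\ |t-s|\le4\lambda\}$ is at most

$$
C\lambda^{1/2}\epsilon+C_\lambda(\eta_0\epsilon+\ell).\tag{C4}
$$

We now recenter on the pole of $W_{\mu^+,\nu}$ at time $s$. Put
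$$x_1=\nu_1+s\tanh\mu_1^+,\qquad\lambda_1=\lambda-x_1,\qquad\gamma=\nu_2+\frac{\mu_2^+s}{\cosh\mu_1^+}.$$
For small $\eta_0$ we have $\lambda/2\le\lambda_1\le2\lambda$ and $|\gamma|\le\lambda$. The explicit formula gives
$$L_{\lambda_1}\Sigma_{-\gamma}W_{\mu^+,\nu}(s+\lambda_1t,\ x_1+\lambda_1x)=W_{\mu^+}(t,x).$$
Take as the new frame
$$t_0^+=t_0+r_0\ell s,\quad r_0^+=r_0(1+\ell x_1),\quad\ell^+=\frac{\lambda_1\ell}{1+\ell x_1},\quad\phi^+=\phi-\kappa\ell\gamma .$$
The new unknown is $(L_{\lambda_1}\Sigma_{-\gamma}+O(\ell))\,U(s+\lambda_1t,x_1+\lambda_1x)$. Its base lies in the segment on which (C4) holds. The map $L_{\lambda_1}\Sigma_{-\gamma}L_\lambda^{-1}$ has norm at most 3. Hence the new error $\epsilon^+$, measured from $W_{\mu^+}$, also obeys a bound of the form (C4).

Fixing first $\lambda$ and then $\eta_0$, we obtain
$$\epsilon^+\le\tfrac12\epsilon+C_\lambda\ell,\qquad\ell^+\le\tfrac12\ell,\qquad|\mu^+-\mu|\le C_\lambda\epsilon .$$
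Start from $\mu=0$ and $\epsilon,\ell\le\eta_1$. The sums of the successive $\epsilon_j$ and $\ell_j$, and hence all $|\mu_j|$, are $O_\lambda(\eta_1)$. For small $\eta_1$ the step can therefore be repeated forever.

All the trapezoids stay in one compact subset of $\{|t|\le2,\ 0<r\le1\}$. On the $j$th base $\operatorname{Re}A$ is close to 1 in $L^2$, so $|a|\ge C^{-1}\ell_j^{-1}$ somewhere on it. Since $\ell_j\to0$, this contradicts the continuity of $X$. ∎

### 3. From the tail to the pole

The number $\lambda$ is now chosen afresh. Suppose that

$$
\epsilon:=\|X(\cdot,1)-Z_c(1)\|_{L^2(-2,2)}\le\delta|c|,\tag{C5}
$$

with $0<|c|\le\alpha_0$ and $\delta\le1$. If $\alpha_0$ is small depending on $\lambda$, the linearization at $Z_c$ differs from the free system by $O_\lambda(|c|^2)$ on $D^\lambda$. For small $c_1$ we also have
$$Z_{c+c_1}(\lambda)-Z_c(\lambda)=c_1\lambda^{-\kappa}\mathbf e+O_\lambda\big((|c|+|c_1|)^2|c_1|\big).$$
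Lemmas 1 and 2(i) therefore give $s\in[-\frac12,\frac12]$ and $c_1$ with $|c_1|\le C_\lambda\epsilon$, such that
$$\|X(s+\lambda\,\cdot\,,\lambda)-Z_{c+c_1}(\lambda)\|_{L^2(-2,2)}\le\lambda^{-\kappa}\big(C\lambda^{1/2}+C_\lambda\alpha_0\big)\epsilon .$$

Fix $\lambda\le\frac1{16}$ and then $\alpha_0$ so that the bracket is at most $\frac12$. Decrease $\alpha_0$ so that the pole of $Z_c$ lies in $r\le\frac12$ whenever $|c|\le2\lambda^{-\kappa}\alpha_0$. For every sufficiently small $\delta$ we have $|c_1|\le|c|/2$. The solution $X(s+\lambda t,\lambda r)$ then satisfies (C5), with the same $\delta$, for $c^+=\lambda^{-\kappa}(c+c_1)$. Moreover
$$2|c|\le|c^+|\le2\lambda^{-\kappa}|c| .$$

After finitely many steps we reach a solution on the same strip that satisfies (C5) with $\alpha_0<|c|\le2\lambda^{-\kappa}\alpha_0$. The pole $r_0$ of $Z_c$ now lies in a fixed compact subset of $(0,\frac12]$. Apply Lemma 1 with $Z=Z_c$ down to the radius $r_0(1+\ell)$. In the frame $(0,r_0,\ell,-\arg c)$ it gives
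$$\|U(\cdot,1)-W_0(\cdot,1)\|_{L^2(-2,2)}\le C\ell+C_\ell\delta .$$
Choosing first $\ell$ and then $\delta$ small contradicts Lemma 3. For this $\delta$, therefore, (C5) fails whenever $0<|c|\le\alpha_0$.

Finally, $Z_c(1)=c\,\mathbf e+O(|c|^3)$. Hence (10) holds with $\epsilon_*=\delta/2$ and a sufficiently small $\alpha_*$. ∎
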